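\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\nacc}{\operatorname{nacc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\bl}{\mathfrak b_\lambda}
\newcommand{\eop}[1]{\hfill$\bigstar_{\ref{#1}}$}
\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1.}}{\par\bigskip}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Subclaim}[Theorem]{Subclaim}

\title{On versions of $\clubsuit$ on arbitrary stationary subsets of $\lambda^+$}
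\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be regular and uncountable. We show in $ZFC$ that on every
stationary $S\subseteq\lambda^+$ the unbounded subsets of $\lambda^+$ can be
guessed by clubs of bounded order type, one at each point of $S$. This
removes the reflection and cardinal arithmetic hypotheses from a theorem of
D\v zamonja and Shelah, and includes the cases $\lambda=\aleph_1$ and
$S\subseteq S^{\lambda^+}_\lambda$. At uncountable cofinalities the order types
are below $\lambda^\omega$, and a consistency result shows that this bound is
optimal. For sets of a cofinality $\theta<\lambda$ we lower the bound to
$\lambda\cdot\theta$, provided that $\bl=\lambda^+$ or that $\lambda^+$ is not
Mahlo in $L$. This bound is optimal as well.
\end{abstract}

\section{Introduction and background}

A $\clubsuit(S)$-sequence chooses an unbounded subset of each $\delta\in S$, so
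that every unbounded set includes stationarily many of the chosen sets. Suppose
that we only ask the given set to meet the guess unboundedly in $\delta$. Then
$\delta$ itself would serve as a guess, so the content of such a principle lies
in a bound on the order types. We study for which stationary sets, and with
which bounds, it is provable.

Throughout, $\lambda$ is regular and uncountable. We write $S_\theta$ for
$S^{\lambda^+}_\theta=\{\delta<\lambda^+:\cf(\delta)=\theta\}$, and
$S_{<\lambda}$ for the set of limit $\delta<\lambda^+$ of cofinality
$<\lambda$. Stationary sets consist of limit ordinals. Bounds on order types
are written in ordinal arithmetic.

\begin{Definition}\label{principle}
Suppose that $S\subseteq\lambda^+$ is stationary. Then
$\clubsuit_-(S,<\varepsilon)$ says that there is
$\langle E_\delta:\delta\in S\rangle$ such that
\begin{description}
\item[(i)] $E_\delta$ is a club of $\delta$ and $\otp(E_\delta)<\varepsilon$,
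\item[(ii)] if $A\subseteq\lambda^+$ is unbounded, then
$\sup(A\cap E_\delta)=\delta$ for stationarily many $\delta\in S$,
\item[(iii)] if $A\subseteq S_\lambda$ is unbounded, then
$\sup(A\cap\nacc(E_\delta))=\delta$ for stationarily many $\delta\in S$.
\end{description}
The principle $\clubsuit_-(S,\le\varepsilon)$ is defined similarly.
\end{Definition}

Our starting point is the main theorem of \cite{DS}.

\begin{Fact}[D\v zamonja--Shelah \cite{DS}]\label{DS}
Suppose that $\theta<\kappa<\lambda$ are regular, $S\subseteq S_\theta$, and
$S\cap\gamma$ is stationary in $\gamma$ for stationarily many
$\gamma\in S_\kappa$. If $\theta=\aleph_0$, suppose also that
$\lambda\ge2^{\aleph_0}$. \underline{Then} some sequence satisfies (i) and
(iii) with $\varepsilon=\lambda^\omega\cdot\kappa$.
\end{Fact}

The clubs built in \cite{DS} in fact have order types below $\lambda^\omega$.
The other results in this direction that we know of allow many guesses at each
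point, guess fewer sets, or use cardinal arithmetic. The Milner--Rado paradox
\cite{MR} gives countably many guesses of order type $<\lambda^\omega$ at each
point of uncountable cofinality. For stationary $S\subseteq S_{<\lambda}$,
Rinot's $\clubsuit^-_S$, which allows $\lambda$ guesses of size $<\lambda$,
holds in $ZFC$ (see \cite{Ri}), and Shelah \cite{Sh922} derived
$\diamondsuit(S)$ from $2^\lambda=\lambda^+$. Shelah's club guessing works on
every stationary set, but only guesses clubs (see \cite{Shg} and \cite{IR}).

In \S\ref{zfc} we show that no hypothesis on $S$ or on $2^{\aleph_0}$ is needed.
By Theorem \ref{main}, every stationary set of ordinals of uncountable
cofinality satisfies $\clubsuit_-(S,<\lambda^\omega)$. So does every set as in
Fact \ref{DS}, whatever the size of the continuum, and every stationary set
satisfies $\clubsuit_-(S,<\lambda^{\omega+\omega})$.

In \S\ref{short} we shorten the guesses at the cofinalities $\theta<\lambda$,
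which include all those of Fact \ref{DS}. Theorem \ref{sharp} gives
$\clubsuit_-(S,\le\lambda\cdot\theta)$ for every stationary
$S\subseteq S_\theta$, under a hypothesis that can only fail if $\lambda^+$ is
Mahlo in $L$.

In \S\ref{neg} we prove that neither $\lambda^\omega$ nor $\lambda\cdot\theta$
can be lowered in these theorems. What remains open is stated in Remark
\ref{open}.

The rest of this section collects notation, quoted facts and some simple
consequences of them.

\begin{Notation}
A set is \emph{small} if it has size $<\lambda$. For $A\subseteq\lambda^+$, let
$\lim(A)$ be the set of nonzero $\delta<\lambda^+$ with
$\sup(A\cap\delta)=\delta$. Let $\acc(A)=A\cap\lim(A)$ and
$\nacc(A)=A\setminus\lim(A)$. For $\delta<\lambda^+$ fix an injection
$e_\delta:\delta\to\lambda$, and for $i<\lambda$ put
\[
a^\delta_i=\{\alpha<\delta:e_\delta(\alpha)<i\}.
\]
These sets are small, and every small subset of $\delta$ is included in one of
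them.
\end{Notation}

\begin{Fact}\label{quoted}
\begin{description}
\item[(1)] (Moore \cite{Mo}) There is $o:[\omega_1]^2\to\omega$ such that for
all uncountable $X,Y\subseteq\omega_1$ and $r<\omega$, there are $\tau\in X$
and $j\in Y$ with $\tau<j$ and $o(\tau,j)=r$.
\item[(2)] (Shelah \cite[III, \S2]{Shg}) If $\mu\ge\aleph_2$ is regular, there
are sets $w_\tau\subseteq\mu$ $(\tau<\mu)$ of order type $\omega$ such that
every club of $\mu$ includes one of them.
\item[(3)] (Shelah \cite[\S4]{Sh351}) $S_{<\lambda}$ is the union of $\lambda$
sets $U$, each carrying a sequence $\langle d_\delta:\delta\in U\rangle$ such
that $d_\delta$ is a small club of $\delta$, and $\beta\in\acc(d_\delta)$
implies $\beta\in U$ and $d_\beta=d_\delta\cap\beta$.
\end{description}
\end{Fact}

The next observation gives an ``onto'' colouring of the kind studied in
\cite{Ulam}.

\begin{Observation}\label{onto}
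Suppose that $\mu$ is regular and uncountable. \underline{Then} there are
$\pi_\tau:\mu\to\omega$ $(\tau<\mu)$ such that for any countably many unbounded
subsets of $\mu$, some $\pi_\tau$ maps each of them onto $\omega$.
\end{Observation}

[Why? If $\mu=\aleph_1$, let $\pi_\tau(j)=o(\tau,j)$ for $j>\tau$. For
uncountable $Y$ and $r<\omega$, only countably many $\tau$ have
$r\notin\pi_\tau[Y]$. If $\mu\ge\aleph_2$, let $\pi_\tau(j)=|w_\tau\cap j|$
when this is finite, and choose $w_\tau$ consisting of common limit points of
the given sets. Unspecified values are $0$.]

\begin{Definition}
A set $F\subseteq\lambda^+$ is \emph{sparse} if
$\acc(F)\cap S_\lambda=\emptyset$. Let $\langle F_\delta:\delta\in S\rangle$ be
a sequence of sparse sets $F_\delta\subseteq\delta$. It \emph{hits $A$ at
$\delta$} if $\sup(A\cap F_\delta)=\delta$. It is \emph{hitting} if it hits each
unbounded $A\subseteq\lambda^+$ at stationarily many points. It is
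\emph{simultaneously hitting} if for any $\lambda$ unbounded sets, there are
stationarily many points at which it hits all of them.
\end{Definition}

To prove $\clubsuit_-$ it suffices to find a hitting sequence, with the required
order types, on a stationary subset of $S$. Indeed, if $F_\delta$ is unbounded
in $\delta$, its closure $E_\delta$ in $\delta$ has the same order type, and
$F_\delta\cap S_\lambda\subseteq\nacc(E_\delta)$. At the other points we use any
club of order type $\cf(\delta)$.

We describe the Milner--Rado sets, which are also the building blocks in
\cite{DS}, by means of Todorcevic's walks \cite{To}.

\begin{Definition}\label{walk}
Let $C_{\beta+1}=\{\beta\}$, and for limit $\delta<\lambda^+$ let $C_\delta$ be
any club of $\delta$ of order type $\le\lambda$. For $\alpha\le\delta$, the
\emph{walk} from $\delta$ to $\alpha$ is the sequence
$\delta=\delta_0>\dots>\delta_r=\alpha$ given by
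$\delta_{l+1}=\min(C_{\delta_l}\setminus\alpha)$. We write
$\rho(\alpha,\delta)=r$, and let
\[
F^r_\delta=\{\alpha<\delta:\rho(\alpha,\delta)=r\}.
\]
For $\eta\in S_\lambda\cap\lim(A)$, let $n_A(\eta)$ be the least $r$ such that
$A\cap F^r_\eta$ is unbounded in $\eta$. It exists because
$\cf(\eta)>\aleph_0$.
\end{Definition}

\begin{Observation}\label{walks}
\begin{description}
\item[(1)] Suppose that $\eta\in S_\lambda$ and $\eta<\delta$. For all large
enough $\alpha<\eta$, the walk from $\delta$ to $\alpha$ is the walk from
$\delta$ to $\eta$ followed by the walk from $\eta$ to $\alpha$.
\item[(2)] $F^r_\delta$ is sparse and has order type $\le\lambda^r$.
\item[(3)] Suppose that $m<\omega$ and $k:(\delta+1)^{m+1}\to\omega$. The set of
$\alpha<\delta$ whose walk $\delta_0>\dots>\delta_r$ satisfies $r\ge m$ and
$r=m+k(\delta_0,\dots,\delta_m)$ is sparse and has order type
$\le\lambda^{\omega+m}$.
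\end{description}
\end{Observation}

[Why? For each $\delta_l>\eta$ on the walk to $\eta$, the set
$C_{\delta_l}\cap\eta$ is small, hence bounded in $\eta$. Any $\alpha$ above
these bounds is as in (1). So if a point of cofinality $\lambda$ belongs to a
set from (2) or (3), the walks to the points just below it are too long, which
gives sparseness. For the order types, code $\alpha$ by
$\langle\otp(C_{\delta_l}\cap\alpha):l<r\rangle\in{}^r\lambda$. The first $l$
terms of the code determine $\delta_0,\dots,\delta_l$. If neither of two codes
extends the other, their lexicographic order agrees with the order of the
ordinals. This gives (2), and it embeds the set from (3) into a sum, indexed by
$\lambda^m$, of ordinals below $\lambda^\omega$.]

\medskip

Suppose that $b\subseteq S_\lambda$ has order type $\le\theta<\lambda$, and that
$F_\eta\subseteq\eta$ $(\eta\in b)$ are sparse of order type $\le\varepsilon$.
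Since $\sup(b\cap\eta)<\eta$ for $\eta\in b$, the set
\[
\bigoplus_{\eta\in b}F_\eta=
\bigcup_{\eta\in b}\{\alpha\in F_\eta:\alpha>\sup(b\cap\eta)\}
\]
agrees with each $F_\eta$ on a final segment of $\eta$. It is sparse and has
order type $\le\varepsilon\cdot\theta$. We use it to move guesses from
cofinality $\lambda$ to smaller cofinalities. The proof of (1) below is
Shelah's club guessing argument.

\begin{Lemma}\label{transfer}
Suppose that $\theta<\lambda$ and $S\subseteq S_\theta$ is stationary.
\begin{description}
\item[(1)] Let $\mathcal G$ be a proper $\lambda^+$-complete filter on
$\lambda^+$ containing $S_\lambda$ and all clubs. \underline{Then} there are
$b_\delta\subseteq S_\lambda\cap\delta$ $(\delta\in S)$ of order type
$\le\theta$, such that for each $G\in\mathcal G$, stationarily many
$\delta\in S$ satisfy $b_\delta\subseteq G$ and $\sup(b_\delta)=\delta$.
\item[(2)] If there is a simultaneously hitting sequence on $S_\lambda$ with
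order types $\le\varepsilon$, \underline{then}
$\clubsuit_-(S,\le\varepsilon\cdot\theta)$.
\end{description}
\end{Lemma}

\begin{Proof}
(1) Let $S(G,i)=\{\delta\in S:\sup(a^\delta_i\cap G)=\delta\}$. There is
$i<\lambda$ such that $S(G,i)$ is stationary for all $G\in\mathcal G$. If not,
choose for each $i$ some $G_i\in\mathcal G$ and a club $D_i$ disjoint from
$S(G_i,i)$. Take $\delta\in S\cap\bigcap_iD_i\cap\lim(\bigcap_iG_i)$. Some
$a^\delta_i$ includes a cofinal subset of $\delta\cap\bigcap_jG_j$ of size
$\theta$, a contradiction.

Fix such an $i$. We claim that some $G^*\in\mathcal G$ with
$G^*\subseteq S_\lambda$ has the following property: for each $G\in\mathcal G$,
stationarily many $\delta\in S(G^*,i)$ satisfy $a^\delta_i\cap G^*\subseteq G$.
If not, we can build a decreasing sequence $\langle G_\xi:\xi<\lambda\rangle$ in
$\mathcal G$, starting with $S_\lambda$, and clubs $D_\xi$, such that
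$a^\delta_i\cap G_{\xi+1}\ne a^\delta_i\cap G_\xi$ for all
$\delta\in D_\xi\cap S(G_\xi,i)$. Any
$\delta\in\bigcap_\xi D_\xi\cap S(\bigcap_\xi G_\xi,i)$ then yields a strictly
decreasing $\lambda$-sequence of subsets of the small set $a^\delta_i$, which is
impossible.

For $\delta\in S(G^*,i)$, let $b_\delta$ be a cofinal subset of
$a^\delta_i\cap G^*$ of order type $\theta$. For other $\delta$, let it be
empty.

(2) Let $\langle F_\eta:\eta\in S_\lambda\rangle$ be the given sequence, and for
unbounded $A$ let $G_A$ be the set of points at which it hits $A$. The sets
$G_A$ and the clubs generate a proper $\lambda^+$-complete filter. With
$b_\delta$ as in (1), the sets $\bigoplus_{\eta\in b_\delta}F_\eta$ form a
hitting sequence on $S$.
\eop{transfer}
\end{Proof}

\section{A $ZFC$ version of $\clubsuit$ on every stationary set}\label{zfc}

\begin{Theorem}\label{main}
Suppose that $\lambda$ is regular and uncountable, and $S\subseteq\lambda^+$ is
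stationary.
\begin{description}
\item[(1)] If $S$ consists of ordinals of uncountable cofinality,
\underline{then} $\clubsuit_-(S,<\lambda^\omega)$.
\item[(2)] The same conclusion holds if the set
\[
R=\{\gamma<\lambda^+:\aleph_0<\cf(\gamma)<\lambda\ \&\
S\cap\gamma\mbox{ is stationary in }\gamma\}
\]
is stationary.
\item[(3)] In every case, $\clubsuit_-(S,<\lambda^{\omega+\omega})$.
\end{description}
\end{Theorem}

\begin{Remark}
Part (2) includes Fact \ref{DS}. A remark in \cite{DS} asserts that the
reflection hypothesis of that Fact is necessary, and part (1) shows that it is
not. The argument given there assumes that the clubs can be taken disjoint from
$S$, and applies (iii) to a set which is not included in $S_\lambda$.
\end{Remark}

\begin{Proof}
(1) Partition $S$ into $\aleph_1$ stationary sets, and use Observation
\ref{walks}(2) with the following Claim. It holds for any choice of the clubs
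$C_\delta$ in Definition \ref{walk}.

\begin{Claim}\label{key}
Suppose that $R_j$ $(j<\omega_1)$ are pairwise disjoint stationary sets of
ordinals of uncountable cofinality. \underline{Then} there is
$g:\omega_1\to\omega$ such that
$\langle F^{g(j)}_\delta:j<\omega_1,\ \delta\in R_j\rangle$ is hitting.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Let $\pi_\tau$ $(\tau<\omega_1)$ be as in Observation \ref{onto}, and suppose
that none of them can serve as $g$. Then there are unbounded sets $A_\tau$ and a
club $D\subseteq\bigcap_{\tau<\omega_1}\lim(A_\tau)$ such that
$A_\tau\cap F^{\pi_\tau(j)}_\delta$ is bounded in $\delta$ whenever
$\tau,j<\omega_1$ and $\delta\in R_j\cap D$. For such $\delta$, put
\[
h_\tau(\delta)=\sup_{\sigma\le\tau}\
\sup\big(A_\sigma\cap F^{\pi_\sigma(j)}_\delta\big).
\]
This is nondecreasing in $\tau$, and it is below $\delta$ because
$\cf(\delta)>\aleph_0$.

By Fodor's Lemma there is $\beta<\lambda^+$ such that for all $j$ and $\tau$,
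stationarily many $\delta\in R_j\cap D$ have $h_\tau(\delta)<\beta$. Fix
$\eta\in D\cap S_\lambda$ above $\beta$, and for all $j,\tau$ pick such a point
$\delta_{j,\tau}>\eta$. For each $j$, choose $n_j$ so that
$\rho(\eta,\delta_{j,\tau})=n_j$ for uncountably many $\tau$. Then choose $n$ so
that $Y=\{j:n_j=n\}$ is uncountable.

Take $\tau$ with $\pi_\tau[Y]=\omega$, and $j\in Y$ with
$\pi_\tau(j)=n+n_{A_\tau}(\eta)$. Finally, take $\tau'\ge\tau$ such that
$\delta=\delta_{j,\tau'}$ satisfies $\rho(\eta,\delta)=n$. By Observation
\ref{walks}(1), the set $A_\tau\cap F^{\pi_\tau(j)}_\delta\cap\eta$ is unbounded
in $\eta$. Therefore
\[
\eta\le h_\tau(\delta)\le h_{\tau'}(\delta)<\beta,
\]
contrary to the choice of $\eta$.
\eop{key}
\end{Proof}

\noindent(2) Choose $U$ and $\langle d_\delta:\delta\in U\rangle$ from Fact
\ref{quoted}(3) with $R\cap U$ stationary, and use $C_\delta=d_\delta$ for
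$\delta\in U$. Let $R'\subseteq R\cap U$ be a stationary set on which
$\otp(d_\gamma)$ has a constant value $\varepsilon$. Write $d_\gamma(\xi)$ for
the $\xi$-th element of $d_\gamma$.

For some $\xi<\varepsilon$, there are unboundedly many $\beta$ such that
$\{\gamma\in R':d_\gamma(\xi)=\beta\}$ is stationary. [Why? Otherwise, by
Fodor's Lemma, each map $\gamma\mapsto d_\gamma(\xi)$ is bounded on the
intersection of $R'$ with a club. Intersecting these clubs, we find arbitrarily
large $\gamma\in R'$ with $d_\gamma$ included in one fixed ordinal.] Fix such a
$\xi$ and distinct $\beta_j$ $(j<\omega_1)$ for which
$R_j=\{\gamma\in R':d_\gamma(\xi)=\beta_j\}$ is stationary. Let $g$ be given by
Claim \ref{key}. For $\delta\in S$, put $F_\delta=F^{g(j)}_\delta$ if
$\delta\in U$ and $d_\delta(\xi)$ is defined and equal to $\beta_j$. If there is
no such $j$, put $F_\delta=\emptyset$.

Let $A$ be unbounded and $D$ a club. There are $j$ and
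$\gamma\in R_j\cap\lim(D)$ with $\sup(A\cap F^{g(j)}_\gamma)=\gamma$. As
$\gamma\in R$, we can choose
\[
\delta\in S\cap D\cap\acc(d_\gamma)\cap\lim(A\cap F^{g(j)}_\gamma)
\]
above $\beta_j$. Then $\delta\in U$ and $C_\delta=C_\gamma\cap\delta$, so
$\rho(\alpha,\delta)=\rho(\alpha,\gamma)$ for all $\alpha<\delta$. Hence
$F_\delta=F^{g(j)}_\gamma\cap\delta$, and $A$ is hit at $\delta$.

\medskip

\noindent(3) By (1), we may assume that $S\subseteq S_{\aleph_0}$. By Lemma
\ref{transfer}(2), it is enough to prove the following.

\begin{Claim}\label{simult}
For some $m<\omega$ there is a simultaneously hitting sequence on $S_\lambda$
with order types $\le\lambda^{\omega+m}$.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Let $\pi_\tau$ $(\tau<\lambda)$ be given by Observation \ref{onto} for
$\mu=\lambda$. Fix $t:\lambda^+\to\lambda$ such that every
$P_\tau=S_\lambda\cap t^{-1}\{\tau\}$ is stationary. For $0<l<m<\omega$ and
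$\gamma\in S_\lambda$, let $F^{l,m}_\gamma\subseteq\gamma$ be the set given by
Observation \ref{walks}(3) for
\[
k(\gamma_0,\dots,\gamma_m)=\pi_{t(\gamma_m)}\big(e_\gamma(\gamma_l)\big).
\]
Suppose that no $\langle F^{l,m}_\gamma:\gamma\in S_\lambda\rangle$ is
simultaneously hitting. Then there are unbounded sets $A^{l,m}_i$ $(i<\lambda)$,
a club $D$ included in every $\lim(A^{l,m}_i)$, and functions
$i_{l,m}:D\cap S_\lambda\to\lambda$, such that each
$A^{l,m}_{i_{l,m}(\gamma)}\cap F^{l,m}_\gamma$ is bounded in $\gamma$. There are
only countably many pairs $(l,m)$. So Fodor's Lemma gives a stationary
$T\subseteq D\cap S_\lambda$, and $i^*<\lambda$ and $\beta<\lambda^+$, such that
for all $\gamma\in T$ and all $l,m$,
\begin{equation}\label{bound}
i_{l,m}(\gamma)<i^*\quad\mbox{and}\quad
A^{l,m}_{i_{l,m}(\gamma)}\cap F^{l,m}_\gamma\subseteq\beta.
\end{equation}

There is $\eta^*\in S_\lambda\cap\bigcap_{\tau<\lambda}\lim(D\cap P_\tau)$ above
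$\beta$ for which $\{e_\gamma(\eta^*):\eta^*<\gamma\in T\}$ is unbounded in
$\lambda$. [Why? This is Ulam's argument. Otherwise $\lambda$ many candidates
for $\eta^*$ share one bound $j<\lambda$, and for $\gamma\in T$ above all of
them, $e_\gamma$ maps them injectively into $j$.]

Choose $T'\subseteq T\setminus(\eta^*+1)$ of size $\lambda$ on which
$\gamma\mapsto e_\gamma(\eta^*)$ is injective and $\rho(\eta^*,\gamma)$ has a
constant value $l$. For each $m>l$, use (\ref{bound}) to find
$T_m\subseteq T'$ of size $\lambda$ on which $i_{l,m}$ has a constant value
$i_m$. Take $\tau$ such that $\pi_\tau$ maps every
$\{e_\gamma(\eta^*):\gamma\in T_m\}$ onto $\omega$. For $r<\omega$, pick
$\gamma_{m,r}\in T_m$ with $\pi_\tau(e_{\gamma_{m,r}}(\eta^*))=r$.

By Observation \ref{walks}(1), there is $\eta\in D\cap P_\tau$ with
$\beta<\eta<\eta^*$ such that, for each of the countably many points
$\gamma_{m,r}$, its walk to $\eta$ extends its walk to $\eta^*$. Now put
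\[
m=l+\rho(\eta,\eta^*),\quad A=A^{l,m}_{i_m},\quad r=n_A(\eta),\quad
\gamma=\gamma_{m,r}.
\]
For all large enough $\alpha\in A\cap F^r_\eta$, the walk from $\gamma$ to
$\alpha$ has $m+r$ steps, with $\gamma_l=\eta^*$ and $\gamma_m=\eta$. Hence
$\alpha\in F^{l,m}_\gamma$. As $\eta>\beta$, this contradicts (\ref{bound}).
\eop{simult}
\end{Proof}

This completes the proof of the Theorem.
\eop{main}
\end{Proof}

\section{Shorter guesses at small cofinalities}\label{short}

For $f,g\in{}^\lambda\lambda$, write $f\le^*g$ if $f(i)\le g(i)$ for all large
enough $i$. Recall that $\bl$ is the least size of a $\le^*$-unbounded family,
and that $\bl\ge\lambda^+$.

\begin{Theorem}\label{sharp}
Suppose that at least one of the following holds:
\begin{description}
\item[(a)] $\bl=\lambda^+$,
\item[(b)] there is a stationary $W\subseteq S_{<\lambda}$ such that
$W\cap\eta$ is nonstationary in $\eta$ for every $\eta\in S_\lambda$.
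\end{description}
\underline{Then} $\clubsuit_-(S,\le\lambda\cdot\theta)$ holds for every regular
$\theta<\lambda$ and every stationary $S\subseteq S_\theta$.
\end{Theorem}

\begin{Remark}\label{open}
No relation between $W$ and $S$ is assumed. Item (b) follows from
$\square_\lambda$, which holds unless $\lambda^+$ is Mahlo in $L$ (Jensen
\cite{Je}). We do not know whether the conclusion is a theorem of $ZFC$. Nor do
we know whether $\lambda^{\omega+\omega}$ can be replaced by $\lambda^\omega$ in
Theorem \ref{main}(3). A counterexample to either statement needs both (a) and
(b) to fail.
\end{Remark}

\begin{Proof}
For $\eta\in S_\lambda$, call $L\subseteq\eta$ \emph{thin in $\eta$} if
$L\cap\beta$ is small for all $\beta<\eta$. Such a set is sparse and has order
type $\le\lambda$. For $f\in{}^\lambda\lambda$, the set
\[
L_\eta(f)=\{\alpha<\eta:e_\eta(\alpha)<f(\otp(C_\eta\cap\alpha))\}
\]
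is thin in $\eta$, and every set thin in $\eta$ is included in one of this
form. If $f\le^*g$, then $L_\eta(f)\setminus L_\eta(g)$ is bounded in $\eta$.

\medskip

\underline{Case 1}. $\bl=\lambda^+$.

Fix a $\le^*$-increasing unbounded sequence $\langle f_\xi:\xi<\lambda^+\rangle$
of increasing functions. Let $\langle b_\delta:\delta\in S\rangle$ be given by
Lemma \ref{transfer}(1) for the filter generated by $S_\lambda$ and the clubs.
Put $F_\delta=\bigoplus_{\eta\in b_\delta}L_\eta(f_\delta)$, a sparse set of
order type $\le\lambda\cdot\theta$.

Let $A$ be unbounded and $\eta\in S_\lambda\cap\lim(A)$. For $i<\lambda$ choose
$\alpha_i\in A\cap\eta$ with $\otp(C_\eta\cap\alpha_i)\ge i$. There is
$\xi(\eta)<\lambda^+$ such that for each $\xi\ge\xi(\eta)$, we have
$f_\xi(i)>e_\eta(\alpha_i)$ for unboundedly many $i$. For these $i$ we get
$\alpha_i\in L_\eta(f_\xi)$, so $A\cap L_\eta(f_\xi)$ is unbounded in $\eta$.
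Stationarily many $\delta\in S$ are closed under $\eta\mapsto\xi(\eta)$ and
satisfy $b_\delta\subseteq\lim(A)$ and $\sup(b_\delta)=\delta$. At each of them
$A$ is hit.

\medskip

\underline{Case 2}. $\bl>\lambda^+$.

Now (b) holds. Fix $W$, and choose $C_\eta$ disjoint from $W$ for all
$\eta\in S_\lambda$. The idea of using a nonreflecting set to carry guesses from
small cofinalities to cofinality $\lambda$ appears in Kojman--Shelah \cite{KS},
under cardinal arithmetic assumptions. By Lemma \ref{transfer}(2), it is enough
to prove the following.

\begin{Claim}\label{ladders}
There is a simultaneously hitting sequence
$\langle L_\eta:\eta\in S_\lambda\rangle$ with each $L_\eta$ thin in $\eta$.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Suppose not. We consider pairs $(D,f)$, where $D$ is a club of $\lambda^+$ and
$f:W\cap D\to\lambda$, and write
\[
W(D,f,j)=\{\xi\in W\cap D:f(\xi)<j\}.
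\]
Say that $(D,f)$ \emph{shrinks} $X$ if $X\cap W(D,f,j)$ is small for every
$j<\lambda$. The \emph{join} of countably many pairs is obtained by intersecting
the clubs and taking the supremum of the functions. Each of its sets $W(D,f,j)$
is included in the corresponding set of each of the given pairs.

\begin{Subclaim}\label{one}
For any $\lambda^+$ subsets of $W$ of order type $\lambda$, some pair shrinks
all of them.
\end{Subclaim}

\begin{Proof}[Proof of the Subclaim]
For $X$ among the given sets, $\eta=\sup(X)$ and $j<\lambda$, let
\[
X^{[j]}=\bigcup_{\xi\in X}\{\alpha\in a^\xi_j:\alpha>\sup(C_\eta\cap\xi)\}.
\]
Here $\sup(C_\eta\cap\xi)<\xi$, because $\xi\notin C_\eta$. Below a given
$\beta\in C_\eta$ only the points $\xi\in X\cap\beta$ contribute, so $X^{[j]}$
is thin in $\eta$. As $\bl>\lambda^+$, for each $\eta\in S_\lambda$ there is a
set $L_\eta$ thin in $\eta$ such that $X^{[j]}\setminus L_\eta$ is bounded in
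$\eta$, for all $j$ and all given $X$ with $\sup(X)=\eta$.

By our supposition, there are unbounded sets $A_i$ $(i<\lambda)$ and a club
$D\subseteq\bigcap_i\lim(A_i)$ such that for each $\eta\in D\cap S_\lambda$,
some $A_i\cap L_\eta$ is bounded in $\eta$. For $\xi\in W\cap D$, let
$g_\xi(i)$ be the least $j$ with $\sup(A_i\cap a^\xi_j)=\xi$. It exists because
$\cf(\xi)<\lambda$. Using $\bl>\lambda^+$ again, take $g$ with $g_\xi\le^*g$ for
all $\xi$. Then choose $f(\xi)<\lambda$ so that
\[
g_\xi(i)\le\max\{f(\xi),g(i)\}\quad\mbox{for all }i<\lambda.
\]

Suppose that $Y=X\cap W(D,f,j)$ has size $\lambda$, for some $j$ and some given
$X$. Then $\eta=\sup(X)=\sup(Y)$ belongs to $D\cap S_\lambda$. Fix any
$i<\lambda$ and put $j'=\max\{j,g(i)\}$. Every $\xi\in Y$ is a limit point of
$A_i\cap X^{[j']}$, so $A_i\cap L_\eta$ is unbounded in $\eta$. This contradicts
the choice of $D$. Hence $(D,f)$ is as required.
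\eop{one}
\end{Proof}

\begin{Subclaim}\label{all}
For any $n<\omega$ and any $\lambda^+$ subsets of $W$ of order type
$<\lambda^{n+1}$, some pair shrinks all of them.
\end{Subclaim}

\begin{Proof}[Proof of the Subclaim]
This is trivial for $n=0$. Assume it for $n$, and let $\lambda^+$ sets of order
type $<\lambda^{n+2}$ be given. Each given $X$ consists of $\nu<\lambda^{n+1}$
consecutive blocks of order type $\lambda$, followed by a small remainder. By
Subclaim \ref{one}, some $(D,f)$ shrinks all the blocks of all the given sets.

The order type of $X\cap W(D,f,j)$ is then a sum of $\nu+1$ ordinals below
$\lambda$. Write $\nu+1=\lambda\cdot\nu'+\nu''$ with $\nu'<\lambda^n$ and
$\nu''<\lambda$. A $\lambda$-sequence of such ordinals has sum $\le\lambda$, and
a shorter sequence has sum $<\lambda$. So the whole sum is below
$\lambda\cdot(\nu'+1)\le\lambda^{n+1}$. By the induction hypothesis, some
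$(D',f')$ shrinks all the sets $X\cap W(D,f,j)$. The join of $(D,f)$ and
$(D',f')$ shrinks every given $X$.
\eop{all}
\end{Proof}

For each $r<\omega$, Subclaim \ref{all} gives a pair which shrinks
$W\cap F^r_\delta$ for all $\delta<\lambda^+$. Let $(D,f)$ be the join of these
pairs. Since $W\cap D$ is unbounded, there are $j<\lambda$ and
$\delta<\lambda^+$ such that $W(D,f,j)\cap\delta$ has size $\lambda$. But this
set is the union of the countably many small sets $W(D,f,j)\cap F^r_\delta$, a
contradiction.
\eop{ladders}
\end{Proof}

This finishes Case 2.
\eop{sharp}
\end{Proof}

\section{Two negations of guessing}\label{neg}

\begin{Theorem}\label{negth}
Assume that $\lambda^{<\lambda}=\lambda$ and $2^{\lambda^+}=\lambda^{++}$.
\begin{description}
\item[(1)] Suppose that $\square_{\lambda^+}$ holds, $1\le n<\omega$, and
$S\subseteq S_\lambda$ is stationary with $S_\lambda\setminus S$ stationary.
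\underline{Then} some $(<\lambda)$-closed $\lambda^+$-cc forcing makes
$\clubsuit_-(S,<\lambda^n)$ fail.
\item[(2)] Suppose that $\theta<\lambda$ is regular. \underline{Then} some
$(<\lambda)$-closed $\lambda^+$-cc forcing adds a stationary
$S\subseteq S_\theta$ for which $\clubsuit_-(S,<\lambda\cdot\theta)$ fails.
Moreover, for each regular $\kappa$ with $\theta<\kappa<\lambda$, the set
$S\cap\gamma$ is stationary in $\gamma$ for stationarily many
$\gamma\in S_\kappa$.
\end{description}
In both extensions, for every sequence of clubs
$\langle E_\delta:\delta\in S\rangle$ with the indicated order types, there is
an unbounded $A\subseteq S_\lambda$ such that every $A\cap E_\delta$ is bounded
in $\delta$.
\end{Theorem}

\begin{Remark}
The assumptions on $\lambda$ hold in $L$, and the forcings preserve cofinalities
and stationary subsets of $\lambda^+$. So (1) shows that $\lambda^\omega$ is the
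least bound with which Theorem \ref{main}(1) is provable. Forcing over $L$
retains $\square_\lambda$. So (2) shows that the bound of Theorem \ref{sharp} is
exact, and for $\theta^+<\lambda$ it is exact even for sets as in Fact \ref{DS}.
\end{Remark}

\begin{Proof}
(1) We add the sets $A$ by small approximations, with promises to avoid final
segments of the sets $E_\delta$. To obtain the chain condition, we also let a
condition restrict the promises on $\lambda$ many coordinates at once. The
allowed sets of coordinates come from a square sequence. The use of functions
derived from a square to secure a chain condition goes back to
Baumgartner--Shelah \cite{BS} and Todorcevic (see \cite{To}).

Let $\bar c=\langle c_\xi:\xi<\lambda^{++}\rangle$ witness
$\square_{\lambda^+}$. Thus, for limit $\xi$, the set $c_\xi$ is a club of $\xi$
of order type $\le\lambda^+$, and $c_\sigma=c_\xi\cap\sigma$ for each limit
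point $\sigma<\xi$ of $c_\xi$. Put $c_{\xi+1}=\{\xi\}$. If
$\xi=\xi_0>\dots>\xi_r=\zeta$ is the walk along $\bar c$, let
\[
\rho_1(\zeta,\xi)=\max_{l<r}\otp(c_{\xi_l}\cap\zeta)<\lambda^+,
\]
with $\rho_1(\xi,\xi)=0$. For $\alpha<\lambda^+$, let
$X(\xi,\alpha)=\{\zeta\le\xi:\rho_1(\zeta,\xi)\le\alpha\}$. It has size
$\le\lambda$, since the finite sequence of order types above determines $\zeta$.
Let $I_\alpha$ consist of the subsets of $\lambda^{++}$ covered by fewer than
$\lambda$ of the sets $X(\xi,\alpha)$. These ideals increase with $\alpha$ and
contain all small sets.

\begin{Claim}\label{cover}
Suppose that $N\prec(\mathcal H(\chi),\in)$, for a large regular $\chi$, is
closed under sequences of length $<\lambda$. Suppose that $\lambda,\bar c\in N$,
$\gamma\in N\cap\lambda^{++}$ and $N\cap\lambda^+=\eta<\lambda^+$.
\underline{Then}
\begin{description}
\item[(a)] $N\cap\gamma\in I_\eta$,
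\item[(b)] if $\alpha<\eta$ and $X\in I_\alpha$, then $X\cap N\cap\gamma$ is
included in some $Z\in N$ of size $\le\lambda$.
\end{description}
\end{Claim}

\begin{Proof}[Proof of the Claim]
By elementarity $N\cap\gamma\subseteq X(\gamma,\eta)$, which gives (a).

For (b), call a set \emph{covered} if it is included in some $Z\in N$ of size
$\le\lambda$. A union of fewer than $\lambda$ covered sets is covered, so we may
assume that $X=X(\xi,\alpha)$. Suppose that $\sigma\le\gamma$ is least such that
$X\cap N\cap\sigma$ is not covered. Then $\sigma$ is a limit point of $X\cap N$,
and so $\sigma\le\xi$. Let $\xi'$ be the first point on the walk from $\xi$ to
$\sigma$ with $c_{\xi'}\cap\sigma$ unbounded in $\sigma$. Then
$c_{\xi'}\cap\sigma=c_\sigma$. For all large enough $\zeta<\sigma$, the walk
from $\xi$ to $\zeta$ passes through $\xi'$, and hence
$\rho_1(\zeta,\sigma)\le\rho_1(\zeta,\xi)$. So $X(\sigma,\alpha)$ includes a
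final segment of $X\cap\sigma$.

If $\sigma\in N$, then $X(\sigma,\alpha)\in N$, and the minimality of $\sigma$
shows that $X\cap N\cap\sigma$ is covered. Therefore $\sigma\notin N$. Let
$\sigma'\le\gamma$ be the least ordinal of $N$ above $\sigma$. As
$\lambda\subseteq N$ and $\sup(N\cap\sigma')=\sigma<\sigma'$, we have
$\cf(\sigma')=\lambda^+$. By elementarity, $\sigma$ is the $\eta$-th element of
$c_{\sigma'}$, so $\otp(c_\sigma)=\eta$. Thus
$\rho_1(\zeta,\sigma)\ge\otp(c_\sigma\cap\zeta)>\alpha$ for all large enough
$\zeta<\sigma$. This contradicts the previous paragraph.
\eop{cover}
\end{Proof}

For $E\subseteq\lambda^+$, put $E^{(0)}=E$ and
$E^{(v+1)}=S_\lambda\cap\lim(E^{(v)})$. By induction on $v\ge1$, if
$\eta\in E^{(v)}$, then $\otp(E\cap(\beta,\eta))\ge\lambda^v$ for all
$\beta<\eta$. So $\otp(E)<\lambda^n$ implies $E^{(n)}=\emptyset$.

Let $T=S_\lambda\setminus S$. By recursion we define forcings $P_\gamma$ for
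$\gamma\le\lambda^{++}$. At stage $\zeta<\lambda^{++}$ we choose a
$P_\zeta$-name $\langle\dot E^\zeta_\delta:\delta\in S\rangle$ for a sequence of
sets $\dot E^\zeta_\delta\subseteq\delta$ of order type $<\lambda^n$. A
condition in $P_\gamma$ is a pair $p=(m_p,h_p)$ such that
\begin{description}
\item[$(\alpha)$] $h_p$ is a function on a small subset of $\gamma\times S$, and
$h_p(\zeta,\delta)<\delta$,
\item[$(\beta)$] $m_p\subseteq\gamma\times T\times n$, the set $x_p$ of second
coordinates of its members is small, and
$\{\zeta:(\exists v)\,(\zeta,\alpha,v)\in m_p\}\in I_\alpha$ for each $\alpha$,
\item[$(\gamma)$] if $(\zeta,\alpha,v)\in m_p$ and
$h_p(\zeta,\delta)<\alpha<\delta$, then $p\rest\zeta$ forces in $P_\zeta$ that
$\alpha\notin(\dot E^\zeta_\delta)^{(v)}$.
\end{description}
Here $p\rest\zeta$ is the part of $p$ with first coordinates below $\zeta$, which
inductively belongs to $P_\zeta$. A condition is extended by enlarging both of
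its components, and unions of conditions are taken componentwise.

The union of a chain of fewer than $\lambda$ conditions is a condition. If
$r\in P_\zeta$ extends $p\rest\zeta$, then $r\cup p$ is a condition. So
$P_\gamma$ is $(<\lambda)$-closed and has $P_\zeta$ as a complete suborder. In
particular, the ordinals below $\lambda^+$ keep their cofinalities.

\begin{Claim}\label{cc}
Each $P_\gamma$ is $\lambda^+$-cc.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Conditions have size $\le\lambda$, so it suffices to treat
$\gamma<\lambda^{++}$. Let $\mathcal A$ be a maximal antichain. Fix a continuous
increasing chain $\langle N_\nu:\nu<\lambda^+\rangle$ of elementary submodels of
$\mathcal H(\chi)$ of size $\lambda$, with
$\lambda\cup\{\lambda,\bar c,\gamma,P_\gamma,\mathcal A\}\subseteq N_0$ and
${}^{<\lambda}N_\nu\subseteq N_{\nu+1}$. Let
\[
T_1=\{\eta\in T:N_\eta\cap\lambda^+=\eta\},\qquad
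T_{v+1}=T_v\cap\lim(T_v).
\]
These sets are stationary, and Claim \ref{cover} applies to $N_\eta$ for
$\eta\in T_1$. For $1\le v\le n$ and $\eta\in T_v$, call $q$
\emph{$(\eta,v)$-good} if either $v=n$, or $(\zeta,\eta,v)\in m_q$ for all
$\zeta\in N_\eta\cap\gamma$. We prove by induction on $v$ that
\begin{description}
\item[$(\ast)_v$] for $\eta\in T_v$, every $(\eta,v)$-good condition is
compatible with a member of $\mathcal A\cap N_\eta$.
\end{description}
For $\eta\in T_n$, the statement $(\ast)_n$ gives $\mathcal A\subseteq N_\eta$,
as required.

Let $q$ be $(\eta,v)$-good, and write $N=N_\eta$. Extensions of $q$ are also
good, so we may assume that $q$ extends a member of $\mathcal A$. If
$\zeta\in N$ and $h_q(\zeta,\delta)<\eta<\delta$, then $q\rest\zeta$ forces that
$\eta\notin(\dot E^\zeta_\delta)^{(v)}$, that is, that
$(\dot E^\zeta_\delta)^{(v-1)}\cap\eta$ is bounded in $\eta$. By closure, we can
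extend $q$ to decide a bound for each such pair $(\zeta,\delta)$. Repeat this
$\omega$ times, to deal with the new pairs, and take the union. We may therefore
assume that some successor ordinal $\beta<\eta$ satisfies
\begin{description}
\item[(A)] $x_q\cap\eta\subseteq\beta$,
\item[(B)] if $(\zeta,\delta)\in\dom(h_q)$, then $\delta<\beta$ or
$\delta>\eta$ (recall that $\eta\notin S$),
\item[(C)] if $\zeta\in N$ and $h_q(\zeta,\delta)<\eta<\delta$, then
$q\rest\zeta$ forces that
$(\dot E^\zeta_\delta)^{(v-1)}\cap\eta\subseteq\beta$.
\end{description}

\underline{Case 1}. $v>1$.

Choose $\eta'\in T_{v-1}$ with $\beta<\eta'<\eta$. Add to $m_q$ the triples
$(\zeta,\eta',v-1)$ for all $\zeta\in N_{\eta'}\cap\gamma$. The result satisfies
$(\beta)$ by Claim \ref{cover}(a), and $(\gamma)$ by (B) and (C). It is
$(\eta',v-1)$-good, so we finish by $(\ast)_{v-1}$.

\underline{Case 2}. $v=1$.

For a condition $p$, let $u_p$ be the set of first coordinates in $\dom(h_p)$.
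Put
\[
u^*=u_q\cap N,\quad m^*=m_q\cap(u^*\times\beta\times n),\quad
h^*=h_q\rest(u^*\times\beta).
\]
These are small subsets of $N$, so they belong to $N$. By Claim \ref{cover}(b),
there is $Z\in N$ of size $\le\lambda$ which includes $u^*$, and contains every
$\zeta\in N$ occurring in a triple $(\zeta,\alpha,w)\in m_q$ with
$\alpha<\beta$. Since $Z\subseteq N$, we have $u_q\cap Z=u^*$. By elementarity,
there is $r\in P_\gamma\cap N$ extending a member of $\mathcal A\cap N$, such
that
\[
u_r\cap Z=u^*,\quad m_r\cap(u^*\times\beta\times n)=m^*,\quad h_r\supseteq h^*.
\]
It suffices to show that $q\cup r$ is a condition. Both $m_r$ and $h_r$ are
subsets of $N$, and $\dom(h_q)\cap N=\dom(h^*)$ by (B). So $h_q\cup h_r$ is a
function, and $(\alpha)$ and $(\beta)$ hold. We check $(\gamma)$ by induction on
$\zeta$. Only the instances involving both $q$ and $r$ need an argument.

Suppose that $(\zeta,\alpha,w)\in m_q$ and $h_r(\zeta,\delta)<\alpha<\delta$.
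Then $\zeta\in N$ and $\alpha<\eta$, so $\alpha<\beta$ by (A). Hence
$\zeta\in u_r\cap Z=u^*$, and the triple belongs to $m^*\subseteq m_r$. This is
an instance of $(\gamma)$ for $r$.

Suppose that $(\zeta,\alpha,w)\in m_r$ and $h_q(\zeta,\delta)<\alpha<\delta$.
Then $\zeta\in u^*$ and $\alpha<\eta$. If $\alpha<\beta$, the triple belongs to
$m^*\subseteq m_q$, and this is an instance of $(\gamma)$ for $q$. Otherwise
$\beta<\alpha<\eta<\delta$, by (B) and because $\alpha$ is a limit ordinal. By
(C), the condition $q\rest\zeta$ forces that $\alpha$ is neither an element nor
a limit point of $\dot E^\zeta_\delta$. In particular it forces that
$\alpha\notin(\dot E^\zeta_\delta)^{(w)}$.
\eop{cc}
\end{Proof}

By Claim \ref{cc}, each subset of $\lambda^+\times\lambda^+$ in the extension by
$P_{\lambda^{++}}$ has a nice $P_\zeta$-name for some $\zeta<\lambda^{++}$. As
$2^{\lambda^+}=\lambda^{++}$, there are $\lambda^{++}$ such names. So the usual
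bookkeeping arranges that every sequence $\langle E_\delta:\delta\in S\rangle$
of sets $E_\delta\subseteq\delta$ of order type $<\lambda^n$ in the final model
is named at some stage $\zeta$.

For this $\zeta$ and the generic filter $G$, let
$A=\{\alpha:(\exists p\in G)\,(\zeta,\alpha,0)\in m_p\}$. We can add
$(\zeta,\alpha,0)$ to any condition for all large enough $\alpha\in T$, so $A$
is an unbounded subset of $S_\lambda$. If $\delta\in S$ and
$(\zeta,\delta)\notin\dom(h_p)$, we can extend $p$ by assigning to this pair the
value $\sup(x_p\cap\delta)<\delta$. So some $p\in G$ has
$(\zeta,\delta)\in\dom(h_p)$, and then
$\sup(A\cap E_\delta)\le h_p(\zeta,\delta)<\delta$ by $(\gamma)$.

\medskip

\noindent(2) We use a simpler iteration of the same kind, in which $S$ is added
generically. This time $\dot E^\zeta_\delta$, for $\delta\in S_\theta$, is a
$Q_\zeta$-name for a small subset of $\delta$. A condition in $Q_\gamma$ is a
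triple $p=(s_p,m_p,h_p)$ of small sets such that
\begin{description}
\item[$(\alpha')$] $s_p$ is a partial function from $S_\theta$ to $2$, and
$m_p\subseteq\gamma\times S_\lambda$,
\item[$(\beta')$] $h_p$ is a function on a subset of
$\gamma\times s_p^{-1}\{1\}$, and $h_p(\zeta,\delta)<\delta$,
\item[$(\gamma')$] if $(\zeta,\alpha)\in m_p$ and
$h_p(\zeta,\delta)<\alpha<\delta$, then $p\rest\zeta$ forces that
$\alpha\notin\dot E^\zeta_\delta$,
\item[$(\delta')$] if $\delta\in S_\theta$ is a limit point of
$\{\alpha:(\zeta,\alpha)\in m_p\}$, then $s_p(\delta)=0$ or
$(\zeta,\delta)\in\dom(h_p)$.
\end{description}
The restriction $p\rest\zeta$ retains all of $s_p$, and extension is again
componentwise inclusion. As before, $Q_\zeta$ is a complete suborder of
$Q_\gamma$. Let $x_p$ be the set of second coordinates in $m_p$.

If $s_p(\delta)=1$ and $(\zeta,\delta)\notin\dom(h_p)$, then by $(\delta')$ we
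may assign to this pair the value
$\sup\{\alpha<\delta:(\zeta,\alpha)\in m_p\}$. Call $p$ \emph{full} if
$(\zeta,\delta)\in\dom(h_p)$ whenever $\zeta$ is a first coordinate in $m_p$ and
$s_p(\delta)=1$. The full conditions are thus dense. A chain of fewer than
$\lambda$ full conditions has a full common extension: take the union $p$, and
assign $0$ to each point of $S_\theta\cap\lim(x_p)$ outside $\dom(s_p)$. So the
full conditions form a $(<\lambda)$-closed dense suborder, and no small sets of
ordinals are added.

Call $p$ \emph{determined} if $p\rest\zeta$ decides $\dot E^\zeta_\delta$ for
all $(\zeta,\delta)\in\dom(h_p)$. Closing off in $\omega$ rounds as in (1), we
see that these conditions are dense. For determined $p$, let $u_p$ be the set of
first coordinates in $m_p$ and $\dom(h_p)$. Let $y_p$ be the union of $x_p$,
$\dom(s_p)$ and all the decided sets. Both $u_p$ and $y_p$ are small.

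Among any $\lambda^+$ determined conditions, by
$\lambda^{<\lambda}=\lambda$ and the $\Delta$-system Lemma, there are two
distinct ones, $p$ and $q$, with the following property. Letting
$u=u_p\cap u_q$ and $y=y_p\cap y_q$, their first components agree on $y$, and
their other components agree on $u\times y$. Then $p\cup q$ is a condition.
[Why? Only $(\gamma')$ needs checking, by induction on $\zeta$. By symmetry,
suppose that $(\zeta,\alpha)\in m_p$ and $h_q(\zeta,\delta)<\alpha<\delta$. Then
$\zeta\in u$. If $\alpha\in y_q$, then $(\zeta,\alpha)\in m_q$. Otherwise
$\alpha$ is outside the value decided by $q\rest\zeta$ for
$\dot E^\zeta_\delta$.] So $Q_{\lambda^{++}}$ is $\lambda^+$-cc.

Force with the full conditions of $Q_{\lambda^{++}}$, and let
$S=\{\delta:(\exists p\in G)\,s_p(\delta)=1\}$. Any small subset of $S_\theta$
above $\dom(s_p)$ can be put into $S$ by extending $p$. This applies to a single
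point, and to $c\cap S_\theta$ where $c$ is a small club of some
$\gamma\in S_\kappa$ with $\theta<\kappa<\lambda$. Every club of $\lambda^+$ in
the extension includes one from the ground model. By density, $S$ is stationary
and reflects as stated.

Finally, a club of $\delta\in S_\theta$ of order type $<\lambda\cdot\theta$ has
a small nonempty final segment. Indeed, its order type is $\lambda\cdot\nu+\nu'$
with $\nu<\theta$ and $\nu'<\lambda$, and $\nu'>0$ since this ordinal has
cofinality $\theta$. By bookkeeping, every sequence of such final segments
(completed by empty sets outside $S$) is named at some stage $\zeta$. As in (1),
the set $A=\{\alpha:(\exists p\in G)\,(\zeta,\alpha)\in m_p\}$ is unbounded, and
its intersection with each of the given clubs $E_\delta$ is bounded in $\delta$.
\eop{negth}
\end{Proof}

\end{document}
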